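\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\title{On sublinear Shannon functions of infinite Boolean bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Shannon function of a basis is the number of gates from this basis needed to compute the hardest Boolean function of $n$ variables. Kasim-Zade proved that every logarithmico-exponential order of growth between $n$ and $2^{O(\sqrt n)}$ is the order of a Shannon function, but below $n$ only isolated examples were known. We prove that every such order between $\log n$ and $n^{1-\delta}$ occurs as well, for each $\delta>0$. In particular, every positive power of $n$ occurs, and there is no gap above $\log n$.
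\end{abstract}
\maketitle

\section{Introduction}

Our aim is to find out which sublinear orders of growth are possible for worst-case circuit size, if the set of available gates is arbitrary. We begin with the definition of the Shannon function, and then we describe the problem and our results informally.

A \emph{basis} is any set $\mathcal B$ of Boolean functions. A \emph{circuit} over $\mathcal B$ is a sequence of gates, each applying a member of $\mathcal B$ to a list of variables and earlier gates (repetitions are allowed); the last gate is the output. The basis is \emph{complete} if every Boolean function has such a circuit. In this case $L_{\mathcal B}(f)$ denotes the least number of gates in a circuit for $f$, and the \emph{Shannon function} of $\mathcal B$ is
\[
L_{\mathcal B}(n)=\max\bigl\{L_{\mathcal B}(f)\mid f\colon\{0,1\}^n\to\{0,1\}\bigr\}.
\]

For finite complete bases the order of growth is always $2^n/n$ (see \cite{Lup}). If the essential arities in $\mathcal B$ are unbounded, then $L_{\mathcal B}(n)=O(2^{n/2})$ by \cite{KZ97}, and many orders become possible. The problem of describing them was studied by O.~M.~Kasim-Zade. He proved in \cite{KZ13} that every function composed of rational functions, logarithms and exponentials, and growing between $n$ and $2^{O(\sqrt n)}$, is the order of some Shannon function.

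Much less is known below $n$. The basis of all functions gives order $1$, and monotone functions together with negation give order $\log n$ (see \cite{Gil,Mar}). O.~V.~Podolskaya \cite{P1} showed that the characteristic functions of antichains give order $n$. The only intermediate example we know of is also hers \cite{P2}: adding the linear functions to the antichain functions gives $\sqrt n$ up to a logarithmic factor.\footnote{We quote this result from memory, and we do not use it.}

We will prove that \emph{every logarithmico-exponential function growing between $\log n$ and $n^{1-\delta}$, where $\delta>0$, is the order of a Shannon function}. Examples are $\log n\log\log n$, $(\log n)^{\beta}$ for $\beta\ge1$, $2^{\sqrt{\log n}}$, and $n^{\alpha}$ for $0<\alpha<1$. In each case the majority function is among the hardest ones, up to a constant factor. This solves the realization problem in the stated range. We do not settle the orders that are both $o(n)$ and $n^{1-o(1)}$.

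The difficulty lies in the lower bounds. A gate put into the basis to handle $m$ variables can also be applied to $n\ll m$ variables, by repeating them and by feeding in constants. Thus infinitely many kinds of gates are available for each $n$, and we must show that those designed for large arities are not too useful for small ones.

Section~\ref{sect prelim} collects the tools that we need. In Section~\ref{sect systems} we reduce lower bounds for circuits to a question about gates that read the variables directly. We treat slowly growing orders in Section~\ref{sect slow} by means of congruences, and polynomial orders in Section~\ref{sect poly} by means of random colorings. The two cases are combined in Section~\ref{sect concluding}.

\section{Preliminaries}\label{sect prelim}

\subsection{Layer functions}
Logarithms are to base $2$. We identify sets with their characteristic vectors, and $|y|$ denotes the \emph{weight} of a vector $y$, i.e., its number of ones. The \emph{majority function} $\mathrm{maj}_n$ equals $1$ at $x$ iff $|x|\ge n/2$.

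A \emph{layer function} is a Boolean function all of whose true points have the same weight. Negation, conjunction and the negated disjunctions are layer functions. Our bases will contain all layer functions, hence they will be complete.

\subsection{Subset sums}
For elements $v_i$ $(i\in P)$ of an abelian group, let $v(A)=\sum_{i\in A}v_i$. A set $D\subseteq P$ is \emph{dissociated} if the sums $v(A)$ $(A\subseteq D)$ are distinct. If $D$ is a maximal dissociated subset of $P$, then for every $i\in P$ we have
\begin{equation}\label{eq span}
v_i=v(A)-v(A')\quad\text{for some disjoint }A,A'\subseteq D.
\end{equation}
We also need a standard Littlewood--Offord estimate (cf.\ \cite{Hal}).

\begin{lemma}\label{lemma LO}
If $v_1,\dots,v_t$ are elements of order at least $t$ in a finite abelian group, then the sum of a uniformly random subfamily takes any given value with probability at most $2/\sqrt t$.
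\end{lemma}

\begin{proof}
By Fourier inversion, the probability is at most the average of $\prod_i|(1+\psi(v_i))/2|$ over all characters $\psi$. By H\"older's inequality, it suffices to bound the average of $|(1+\psi(v_i))/2|^t$ for each $i$. If $v_i$ has order $q$, then this average is
\[
\frac1q\sum_{k=0}^{q-1}\Bigl|\cos\frac{\pi k}q\Bigr|^t
\le\frac1q+\int_{-1/2}^{1/2}e^{-t\pi^2x^2/2}\,dx\le\frac2{\sqrt t}.\qedhere
\]
\end{proof}

\subsection{Spread distributions}
A random subset $Y$ of a finite set $\Omega$ is \emph{$\kappa$-spread} if $\Pr(Z\subseteq Y)\le\kappa^{-|Z|}$ for all $Z\subseteq\Omega$. A \emph{$p$-random} set contains each element independently with probability $p$. The following theorem of Frankston, Kahn, Narayanan and Park builds on \cite{ALWZ}.

\begin{theorem}[\cite{FKNP}]\label{thm spread}
There is an absolute constant $K_0$ with the following property. Let $Y$ be $\kappa$-spread, let $|Y|\le\ell$ always, where $\ell\ge2$, and let $p=K_0(\log\ell)/\kappa\le1$. Then a $p$-random subset of $\Omega$ includes some possible value of $Y$ with probability at least $1/2$.
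\end{theorem}

Taking a union of independent $p$-random sets, we see that a $\theta$-random set fails to include a possible value of $Y$ with probability at most $2^{-\lfloor\theta/p\rfloor}$.

\section{Circuits vs.\ systems}\label{sect systems}

Let $N\subseteq\{1,\dots,n\}$ be a set of variables. A \emph{$\mathcal B$-system} on $N$ is a list of \emph{gates}
\[
f_j(X)=g_j(y_j(X))\qquad(X\subseteq N),
\]
where $g_j\in\mathcal B$, and either each coordinate of $y_j$ is a constant or a variable, or each coordinate of $y_j$ is a constant or a negated variable. Let $V_j$ be the set of variables occurring in $y_j$, and let $w_{ji}$ be the number of occurrences of the variable $i$. Then
\[
|y_j(X)|=|y_j(\emptyset)|\pm w_j(X)
\]
with a fixed sign. Hence this weight moves monotonically as $X$ grows, and it changes whenever an element of $V_j$ is added.

We call $X\subseteq N$ a \emph{solution} of the system if $f_j(X)\le f_j(N)$ for all $j$. Note that the $j$-th inequality holds if $f_j(X)=0$ or $V_j\subseteq X$.

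\begin{proposition}\label{prop reduction}
If every $\mathcal B$-system of at most $s$ gates on a subset of $\{1,\dots,n\}$ has a solution of size less than $n/2$, then $L_{\mathcal B}(\mathrm{maj}_n)>s$.
\end{proposition}

\begin{proof}
Suppose that a circuit with at most $s$ gates computes $\mathrm{maj}_n$. Choose an input $x^*$ for which the sequence $\tau$ of gate values is lexicographically least. Let $f_j$ be obtained from the $j$-th gate by replacing the earlier gates among its arguments with their values in $\tau$. Then $f_j(x^*)=\tau_j$.

If $f_j(x)\le\tau_j$ for all $j$, then the sequence of gate values at $x$ is also $\tau$. Indeed, at the first position $j$ where they differed, the value at $x$ would be $f_j(x)<\tau_j$, contrary to the choice of $x^*$. In particular, $\mathrm{maj}_n(x)=\mathrm{maj}_n(x^*)$.

If $\mathrm{maj}_n(x^*)=1$, then we restrict the functions $f_j$ to inputs $x\le x^*$. This gives a $\mathcal B$-system on the set of ones of $x^*$, and a solution of size less than $n/2$ yields a contradiction. If $\mathrm{maj}_n(x^*)=0$, then we restrict to $x\ge x^*$ and argue in the same way, with $X$ being the set of zeros of $x$.
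\end{proof}

\begin{example}\label{ex layer}
Let $\mathcal B$ consist of the layer functions. Start with $X=\emptyset$, and while there is a gate with $f_j(X)=1$ and $V_j\nsubseteq X$, add an element of $V_j\setminus X$ to $X$. That gate has value $0$ from then on, so we reach a solution of size at most $s$. Thus $L_{\mathcal B}(\mathrm{maj}_n)\ge n/2$. The idea of moving along a chain in this way is due to Podolskaya \cite{P1}.
\end{example}

\section{Bases corresponding to slowly growing orders}\label{sect slow}

A single layer function suffices to compute any function of $x$ once the digits of $|x|$ are available. We will add congruence gates that produce these digits, and the size of the moduli will determine the cost of a digit. For the lower bound we need two lemmas on avoiding congruences. The first one is an application of the Brun--Hooley sieve (see \cite{FH}).

\begin{lemma}\label{lemma sieve}
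Let $s\ge2$. Consider at most $s$ residue classes, the $j$-th modulus being a positive power of a prime $p_j$, and let $\Lambda=\sum_j(\log p_j)/p_j$. If these classes do not cover $\mathbb Z$, then they do not cover any interval of at least $s^{50}2^{50\Lambda}$ integers.
\end{lemma}

\begin{proof}
Fix a prime $p$, and consider the $s_p$ classes with $p_j=p$. Starting with $A=\mathbb Z$, we maintain a class $A$ modulo $p^k$ that they do not cover. Each of them that meets $A$ lies in one of the $p$ subclasses of $A$ modulo $p^{k+1}$. If more than $p/2$ subclasses are met, then we replace $A$ by a subclass that is not covered. The number of classes meeting $A$ drops by at least $\lfloor p/2\rfloor\ge p/3$, so we stop with $k\le3s_p/p$.

By the Chinese remainder theorem, we obtain a progression $a+dt$ $(t\in\mathbb Z)$ with $1\le d\le2^{3\Lambda}$ and the following property: $a+dt$ is uncovered whenever $t$ avoids, for each $p$, certain $\omega(p)\le\min(s_p,p/2)$ forbidden residues modulo $p$.

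Put $z_i=s^{2^{-i}}$. Let $P_0$ consist of our primes $p>s$, and for $i\ge1$ let $P_i$ consist of those with $z_i<p\le z_i^2$. We ignore the empty sets $P_i$. With $\sigma_i=\sum_{p\in P_i}\omega(p)/p$ we have
\[
\sum_i\sigma_i\le\Lambda,\qquad\sum_i\sigma_i\log z_i\le\Lambda,\qquad1+\sum_{p\in P_i}\omega(p)\le z_i^4 .
\]
Let $k_i$ be the least even integer with $k_i\ge11\sigma_i+i$, let $\nu_i(t)$ count the primes of $P_i$ for which $t$ is forbidden, and put
\[
U_i=\sum_{r=0}^{k_i}(-1)^r\binom{\nu_i}{r},\qquad D_i=\binom{\nu_i}{k_i+1}.
\]
By the Bonferroni inequalities, the indicator of $\nu_i=0$ lies between $U_i-D_i$ and $U_i$. Hence the indicator of the event that all $\nu_i$ vanish is at least
\[
F=\prod_iU_i-\sum_iD_i\prod_{l\ne i}U_l .
\]

Over a full period, the mean of $U_i$ is at least $\prod_{p\in P_i}(1-\omega(p)/p)\ge4^{-\sigma_i}$, and the mean of $D_i$ is at most $\sigma_i^{k_i+1}/(k_i+1)!\le4^{-k_i-1}$. The ratio of the second mean to the first is at most $4^{-i-1}$. The $\nu_i$ are independent, so the mean of $F$ is at least $4^{-\Lambda}/2$.

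On the other hand, $F$ is a signed sum of at most
\[
\prod_iz_i^{4(k_i+1)}\le\prod_iz_i^{4(11\sigma_i+i+3)}\le2^{44\Lambda}s^{32}
\]
indicators of residue classes. Summing such an indicator over an interval gives an error of at most $1$ compared with its mean. Thus $F$ is positive somewhere on each interval of more than $2^{46\Lambda+1}s^{32}$ values of $t$. As $d\le2^{3\Lambda}$, the lemma follows.
\end{proof}

In the rest of this section let $\gamma=10^{-3}$.

\begin{lemma}\label{lemma congr}
Let $n$ be sufficiently large, and let $G$ be a product of at most $n^\gamma$ cyclic groups $G_j$, where $|G_j|$ is a power of a prime $p_j$. Let $N$ be finite, let $a\in G$, and let $v_i\in G$ $(i\in N)$ satisfy
\[
\sum_{j\,:\,(v_i)_j\ne0}\frac{\log p_j}{p_j}\le\gamma\log n\qquad\text{for all }i\in N.
\]
If $v(N)_j\ne a_j$ for all $j$, then there is a set $X\subseteq N$ with $|X|\le\sqrt n$ such that $v(X)_j\ne a_j$ for all $j$.
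\end{lemma}

\begin{proof}
Put $s=\lfloor n^\gamma\rfloor$, $t=9s^2$, $b=\lceil s\log t\rceil+1$, $R=\lceil n^{100\gamma}\rceil$ and $\ell=n^{1/4}$. For large $n$ we have
\[
stb+b^2R\le\ell,\qquad((s+1)b+1)\ell\le\sqrt n .
\]
For a set $J$ of coordinates, let $v^J$ denote the projection of $v$ to $J$. A \emph{$J$-swap} is a pair $(A,A')$ of disjoint sets with $|A\cup A'|\le b$ and $v^J(A)=v^J(A')$. It is \emph{long at $j$} if $v(A)_j-v(A')_j$ has order at least $t$.

Starting from $P=N$ and $J=\emptyset$, we perform the following steps as long as possible.
\begin{enumerate}
\item If deleting at most $\ell$ elements of $P$ decreases the group $H=\langle v_i^J:i\in P\rangle$, then we delete them.
\item If, for some $j\notin J$, deleting at most $\ell$ elements leaves no $J$-swap in $P$ that is long at $j$, then we delete them and add $j$ to $J$.
\end{enumerate}

We claim that for every $Q\subseteq P$ with $|Q|\le b$, the sums $v^J(A)$ $(A\subseteq Q)$ take at most $t^{|J|}$ values. This is true initially, and step (1) preserves it. In step (2), two subsets of $Q$ with the same old sum differ at the coordinate $j$ by an element of order less than $t$. Such elements form a subgroup of $G_j$ of size less than $t$, which proves the claim.

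As $t^s<2^b$, every subset of $P$ that is dissociated for $v^J$ has fewer than $b$ elements. For a fixed $J$, choose in each step (1) a deleted element whose vector is outside the new group. These elements form a dissociated set, so there are fewer than $b$ of them. Therefore we stop after at most $(s+1)b$ steps, with $|N\setminus P|\le(s+1)b\ell$.

Since step (2) is no longer possible, we can greedily choose pairwise disjoint $J$-swaps in $P$, taking $t$ long ones for each $j\notin J$. From the rest of $P$ we successively remove sets $D_1,\dots,D_{bR}$, each a maximal dissociated subset (for $v^J$) of what remains. Altogether we have used at most $\ell$ elements. Since step (1) is not possible, the vectors of the unused elements still generate $H$. Choose a minimal generating family $v^J_{i_1},\dots,v^J_{i_d}$ among them; it is dissociated, so $d<b$. Assign $R$ of the sets $D_r$ to each $i_k$. By \eqref{eq span}, each set assigned to $i_k$ contains disjoint sets $A,A'$ with $v^J(A)-v^J(A')=v^J_{i_k}$.

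We form $X$ from $N\setminus P$ by adding one side of each of these pairs and one side of each swap. Then $|X|\le\sqrt n$ and
\[
v^J(X)=z+c_1v^J_{i_1}+\dots+c_dv^J_{i_d},
\]
where $z\in v^J(N)+H$ is fixed, and the $c_k\in\{0,\dots,R\}$ can be chosen freely.

Some integers $c_k$ make the right hand side equal to $v^J(N)$, and these satisfy the conditions for all $j\in J$. Let us vary a single $c_k$. The condition for $j$ is unaffected if $(v_{i_k})_j=0$, and otherwise it excludes at most one class modulo a positive power of $p_j$. These classes do not cover $\mathbb Z$, so by Lemma~\ref{lemma sieve} we can move $c_k$ into $\{0,\dots,R\}$ without violating any of the conditions. We do this for $k=1,\dots,d$ in turn.

Finally, we choose the sides of the swaps at random, which does not change $v^J(X)$. By Lemma~\ref{lemma LO}, the condition for any $j\notin J$ fails with probability at most $2/\sqrt t<1/s$. Hence some choice satisfies all the conditions.
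\end{proof}

\begin{theorem}\label{thm slow}
Let $\mu(n)\ge1$ be such that $\mu(n)$ and $n/\mu(n)$ are nondecreasing and $\mu(n)=O(n^{\gamma/2})$. Let $\mathcal B$ consist of the layer functions and the characteristic functions of all congruences
\[
a_1y_1+\dots+a_my_m\equiv a_0\pmod{p^e},
\]
where $e\ge1$ and $p$ is a prime with $p/\log p\ge\mu(m)$. Then both $L_{\mathcal B}(n)$ and $L_{\mathcal B}(\mathrm{maj}_n)$ are $\Theta(\mu(n)\log n)$.
\end{theorem}

\begin{proof}
Let $n$ be large. For the upper bound, use Bertrand's postulate to choose a prime $p$ with $\mu(2n)\le p/\log p=O(\mu(n))$, and let $e$ be least with $p^e>n$. Then $ep=O(\mu(n)\log n)$, so $ep\le n$. For $0\le t<e$ and $0\le a<p$, let the gate $z_{t,a}$ test the congruence
\[
|x|-\sum_{t'<t}\sum_{a'<p}a'p^{t'}z_{t',a'}\equiv ap^t\pmod{p^{t+1}}.
\]
It has at most $2n$ arguments, and it equals $1$ iff the $t$-th digit of $|x|$ in base $p$ is $a$. List each $x_i$ once and each $z_{t,a}$ exactly $(p-1-a)p^t$ times. This list determines $x$, and its weight is always $p^e-1$. Hence any function of $x$ is a layer function of the list, and $L_{\mathcal B}(n)\le ep+1$.

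For the lower bound, consider a system of $s\le\frac{\gamma}{4}\mu(n)\log n$ gates; note that $s\le n^\gamma$. Define the \emph{load} of a variable $i$ as the sum of $(\log p_j)/p_j$ over the congruence gates with $i\in V_j$. A gate with $V_j\neq\emptyset$ contributes at most $|V_j|/\mu(|V_j|)\le n/\mu(n)$ to the total load. Thus at most $n/4$ variables have load above $\gamma\log n$, and we let $X$ initially consist of these.

Now we alternate two steps. First we apply Lemma~\ref{lemma congr} to $N\setminus X$ and to the congruence gates with $f_j(N)=0$, making all these gates vanish by adding at most $\sqrt n$ variables. Then, if some layer gate has $f_j(X)=1$ and $V_j\nsubseteq X$, we add an element of $V_j\setminus X$; otherwise $X$ is a solution and we stop. As in Example~\ref{ex layer}, each layer gate is treated at most once. Hence we obtain a solution with
\[
|X|\le n/4+(s+1)(\sqrt n+1)<n/2,
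\]
and Proposition~\ref{prop reduction} applies.
\end{proof}

\section{Bases corresponding to polynomial orders}\label{sect poly}

Throughout this section, $0<\varepsilon<1/2$ is fixed, $\lambda(1)=1$, and both $\lambda(n)/n^\varepsilon$ and $n^{1-\varepsilon}/\lambda(n)$ are nondecreasing. Put
\[
h(n)=n/\lambda(n),\qquad I=\lceil1/\varepsilon\rceil,\qquad C=24I.
\]
Then $h$ is nondecreasing, and both $\lambda(n)$ and $h(n)$ are at least $n^\varepsilon$.

We will color the cube $\{0,1\}^m$ with $K_m=\lceil\lambda(m)\rceil$ colors, and admit every function whose true points have the same color. The color of a vector will be chosen from a short list that depends only on its weight. First we construct these lists.

\begin{lemma}\label{lemma lists}
For every sufficiently large $m$ there are $I$-element sets $\Gamma_m(u)\subseteq\{1,\dots,K_m\}$, where $0\le u\le m$, such that the following hold with $T_{m,c}=\{u:c\in\Gamma_m(u)\}$.
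\begin{enumerate}
\item We have $|T_{m,c}|\le Ch(m)$ for every color $c$.
\item For every set $A$ of colors, at most $C\bigl(|A|\log m+m(|A|/K_m)^I\bigr)$ weights $u$ satisfy $\Gamma_m(u)\subseteq A$.
\item If $k,H\ge1$ and $v_0,\dots,v_k\in[-m,m]$ are integers with $(2H+1)^k\le m^{\varepsilon/2}$, then each $T_{m,c}$ has fewer than $Ck$ elements of the form $v_0+\sum_{i=1}^kz_iv_i$ with integers $|z_i|\le H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the lists uniformly and independently. Recall that a binomial random variable reaches $x$ with probability at most $2^{-x}$, provided that $x$ is at least six times its mean.

The mean of $|T_{m,c}|$ is at most $2Ih(m)$, so (1) fails with probability at most $m2^{-Ch(m)}$. The number of weights in (2) has mean at most $2m(|A|/K_m)^I$. Hence a given nonempty $A$ fails with probability at most $m^{-C|A|}$, and there are at most $m^{|A|}$ sets of its size.

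In (3), for a given $k$ there are at most $m^{6k}$ choices of $c,H,v_0,\dots,v_k$. Each choice fails with probability at most
\[
\bigl(m^{\varepsilon/2}I/K_m\bigr)^{Ck}\le m^{-\varepsilon Ck/3}\le m^{-8k}.
\]
The sum of all these failure probabilities tends to $0$.
\end{proof}

Fix such lists for all large $m$. Given colorings $\chi_m$ of $\{0,1\}^m$ with $\chi_m(y)\in\Gamma_m(|y|)$, let $\mathcal B_\chi$ consist of the layer functions and of all functions whose true points lie in a single class $\chi_m^{-1}(c)$. We say that a function of the latter kind has \emph{type} $(m,c)$; if a gate has several descriptions, we fix one. Every $n$-ary function is a disjunction of $K_n$ such functions, hence
\begin{equation}\label{eq upper}
L_{\mathcal B_\chi}(n)\le K_n+2\qquad\text{for large }n.
\end{equation}

For the lower bound, let $n$ be large, and put
\[
h=h(n),\qquad M=2^{n^{\varepsilon/2}},\qquad E=\lceil n^\varepsilon\rceil.
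\]
Consider a system of at most $s$ gates, where $1\le s\le\lambda(n)$. We divide the gates into three kinds, and we give each gate a set $S_j$ of \emph{forbidden weights}. These sets do not depend on $\chi$.
\begin{itemize}
\item The \emph{small} gates are the layer gates, for which $S_j$ consists of the weight of the layer, and the gates of type $(m,c)$ with $m\le n$, for which $S_j=T_{m,c}$.
\item The \emph{medium} gates are those of type $(m,c)$ with $n<m\le M$. Let $s_{m,c}$ be the number of gates of this type, and let $\varphi_m(u)$ be the first color $c\in\Gamma_m(u)$ for which $s_{m,c}$ is minimal. For a gate of type $(m,c)$ we put $S_j=\varphi_m^{-1}(c)$.
\item The \emph{large} gates are those of type $(m,c)$ with $m>M$, for which $S_j=T_{m,c}$.
\end{itemize}

We say that $X$ \emph{avoids} the $j$-th gate if $V_j\subseteq X$ or $|y_j(X)|\notin S_j$. For small and large gates this implies $f_j(X)\le f_j(N)$. For a medium gate with $V_j\nsubseteq X$ the same follows if, in addition,
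\begin{equation}\label{eq lucky}
\chi_m(y)=\varphi_m(|y|)
\end{equation}
holds at $y=y_j(X)$.

\begin{lemma}\label{lemma few}
The sum of $|S_j|$ over the small and medium gates is at most $2Csh$.
\end{lemma}

\begin{proof}
A small gate has $|S_j|\le Ch$ by Lemma~\ref{lemma lists}(1). Fix $n<m\le M$, and let $A_t=\{c:s_{m,c}\ge t\}$. The gates of arity $m$ that are medium contribute
\[
\sum_u\min_{c\in\Gamma_m(u)}s_{m,c}=\sum_{t\ge1}\bigl|\{u:\Gamma_m(u)\subseteq A_t\}\bigr|
\le C\sum_{t\ge1}|A_t|\Bigl(\log m+\frac{ms^{I-1}}{K_m^I}\Bigr),
\]
by Lemma~\ref{lemma lists}(2) and $|A_t|\le s$. Here $\log m\le h$. Moreover, $K_m\ge\lambda(n)(m/n)^\varepsilon$ gives $K_m^I\ge\lambda(n)^Im/n$, so the last fraction is also at most $h$. Finally, $\sum_t|A_t|$ is the number of these gates.
\end{proof}

A large gate may have many forbidden weights, and the steps made for other gates could lead us to them again and again. We prevent this by random steps, which we analyze by the entropy compression method of Moser \cite{Mos}.

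\begin{lemma}\label{lemma avoid}
There is a constant $C'$, depending only on $\varepsilon$, such that for large $n$ every $X_0\subseteq N$ extends to a set $X\subseteq N$ with the following properties:
\begin{enumerate}
\item $|X\setminus X_0|\le C'sh$;
\item $X$ avoids all gates;
\item if $F$ is a set of medium gates with $V_j\nsubseteq X$ for all $j\in F$, then $\bigl|\bigcup_{j\in F}V_j\setminus X\bigr|\ge E|F|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=\lfloor n^{\varepsilon/4}\rfloor$ and $r=28I$. We maintain sets $D\subseteq X$, starting with $D=X=X_0$. All unspecified choices below are made by a fixed rule.

If some $F$ violates (3), then we add $\bigcup_{j\in F}V_j$ to $X$. Otherwise, if (2) fails, we take a gate $j$ that is not avoided and make one of the following moves.
\begin{itemize}
\item[(a)] If $j$ is not large, or if $V_j\setminus D$ has no $k$-element subset dissociated for $w_j$, then we add one element of $V_j\setminus X$ to $X$.
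\end{itemize}
In the remaining case, let $Q$ be the lexicographically first such subset of $V_j\setminus D$.
\begin{itemize}
\item[(b)] If $|Q\cap X|\ge k/2$, then we add $Q\cap X$ to $D$.
\item[(c)] If $|Q\cap X|<k/2$, then we add a uniformly random $r$-element subset $J$ of $Q\setminus X$ to $X$.
\end{itemize}
Each step enlarges $X$ or $D$, so the process stops, and then (2) and (3) hold.

Let us call the variables added to $X$ outside the moves (c) \emph{plain}. Violations of (3) produce at most $Es\le2sh$ plain variables, since each gate takes part at most once. A small or medium gate causes at most $|S_j|$ moves (a), because its weight is monotone.

Now consider the first move (a) at a large gate $j$. A maximal dissociated subset of $V_j\setminus D$ then has fewer than $k$ elements. By \eqref{eq span}, the current and all later values of $|y_j(X)|$ have the form described in Lemma~\ref{lemma lists}(3), with fewer than $k$ generators and $H=n$. As $(2n+1)^k\le M^{\varepsilon/2}$, this gate causes at most $Ck\le Ch$ moves (a). Together with Lemma~\ref{lemma few}, this shows that there are at most $\rho=\lceil4Csh\rceil$ plain variables.

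It suffices to find a run with fewer than $\rho$ moves (c), for then $|X\setminus X_0|\le(r+1)\rho$. Suppose that there is none, and cut off every run just after its $\rho$-th move (c). Each such move has at least $\binom{\lceil k/2\rceil}{r}>n^6$ outcomes, so there are more than $n^{6\rho}$ truncated runs. We will reach a contradiction by counting them differently.

The \emph{record} of a run lists, in chronological order, every plain variable, the gate of every move (b) and (c), and for every move (b) the position of $Q\cap X$ inside $Q$. It does not list the sets $J$. Since $Q$ depends only on $j$ and $D$, the record determines $D$ and $Q$ at all times.

Each move (b) puts at least $k/2$ new elements of $X\setminus X_0$ into $D$, so there are at most $2(r+1)\rho/k\le\rho$ such moves. Hence a record has at most $3\rho$ entries, and the number of records is at most
\[
(4n)^{3\rho}\,4^{(r+1)\rho}\le n^{4\rho}.
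\]

Put $q=2C$. We claim that if $j$ is large, then $S_j$ includes fewer than $q^3$ translates of any $q$-element set of integers. Otherwise we could greedily choose $q$ disjoint translates. Their $q^2$ elements are sums of one of $q$ base points and one of $q$ offsets. This contradicts Lemma~\ref{lemma lists}(3) with $2q$ generators and $H=1$, since $C\cdot 2q=q^2$.

Now fix a record, and choose the sets $J$ in reverse chronological order. For each of the last $q$ moves (c) at a gate $j$ we allow all of the at most $k^r$ possibilities. Suppose that there are more than $q$ moves (c) at $j$. The values of $|y_j(X)|$ just before the last $q$ of them are distinct elements of $S_j$. When we reach the earliest of these moves, the differences of these values are determined by the record and by the sets chosen so far. By the claim, there are fewer than $q^3$ possibilities for the values themselves, and we fix one.

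From this point backwards we can keep track of $|y_j(X)|$. At an earlier move (c) at $j$ we know the weight $u$ just after the move, and the weight $u\mp w_j(J)$ just before it must lie in $S_j$. These numbers are distinct for distinct $J\subseteq Q$, because $Q$ is dissociated. By Lemma~\ref{lemma lists}(3) with $H=1$, fewer than $Ck$ sets $J$ are possible.

As $\rho\ge sn^\varepsilon$, the number of truncated runs is therefore at most
\[
n^{4\rho}\,(q^3k^{rq})^s\,(Ck)^\rho\le n^{6\rho}
\]
for large $n$, which is the desired contradiction.
\end{proof}

It remains to choose the colorings so that \eqref{eq lucky} can be achieved for all systems.

\begin{theorem}\label{thm poly}
There are colorings $\chi_m$ such that both $L_{\mathcal B_\chi}(n)$ and $L_{\mathcal B_\chi}(\mathrm{maj}_n)$ are $\Theta(\lambda(n))$.
\end{theorem}

\begin{proof}
Choose all the colors $\chi_m(y)\in\Gamma_m(|y|)$ uniformly and independently. We may assume that $C'\ge1$. Let $n$ be large, and let $s=\lfloor\lambda(n)/(5C')\rfloor$.

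The \emph{outline} of a system of at most $s$ gates consists of $N$, the type and the map $y_j$ of each medium gate, and the set $V_j$ and the family
\[
\mathcal F_j=\{X\subseteq N:|y_j(X)|\in S_j\}
\]
for each other gate. The functions $\varphi_m$ and the three properties in Lemma~\ref{lemma avoid} depend only on the outline, and the set of possible outlines does not depend on $\chi$.

First we count the outlines. A level set of an affine function on the cube is determined by its affine hull, hence by at most $n+1$ of its points. For a layer gate, $\mathcal F_j$ is one level set. For a gate of type $(m,c)$ with $m>2^{n^2}$, it is a union of fewer than $Cn$ level sets, by Lemma~\ref{lemma lists}(3) with $k=n$ and $H=1$. If $m\le2^{n^2}$, then $\mathcal F_j$ is determined by $m$, $c$ and the coefficients of $|y_j(X)|$. Thus there are $2^{O(n^3)}$ possible families $\mathcal F_j$. For a medium gate there are at most $M^2(2n+2)^M$ possibilities. Altogether there are at most $2^{n^3M}$ outlines.

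Fix an outline, and for each $X_0$ fix a set $X$ as in Lemma~\ref{lemma avoid}, without reference to $\chi$. Let $X_0$ be a $\frac18$-random subset of $N$, conditioned on $|X_0|\le n/4$. This condition has probability at least $1/2$, and it guarantees that $|X|\le n/4+n/5<n/2$. Consider the random set
\[
Y=\{y_j(X):j\text{ is medium and }V_j\nsubseteq X\}\subseteq\bigcup_{n<m\le M}\{0,1\}^m .
\]

Let $Z$ be a set of $z\ge1$ vectors. If $Z\subseteq Y$, then the elements of $Z$ are the vectors $y_j(X)$ of $z$ distinct medium gates with $V_j\nsubseteq X$. There are at most $s^z$ ways to assign such gates to the elements of $Z$. Each assignment determines the union of the sets $V_j\setminus X$ over these gates. This union has at least $Ez$ elements by Lemma~\ref{lemma avoid}(3), and it is disjoint from $X_0$. Hence
\[
\Pr(Z\subseteq Y)\le2s^z(7/8)^{Ez},
\]
so $Y$ is $\kappa$-spread with $\kappa=(8/7)^E/(2s)$. Clearly $|Y|\le n$.

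The vectors satisfying \eqref{eq lucky} form a $\frac1I$-random set. If it includes a possible value of $Y$, then the corresponding $X$ is a solution of every system with this outline. By Theorem~\ref{thm spread} and the remark following it, the probability that this fails for some outline is at most
\[
2^{\,n^3M-\lfloor\kappa/(K_0I\log n)\rfloor}.
\]
Since $\kappa=2^{\Omega(n^\varepsilon)}$ and $M=2^{n^{\varepsilon/2}}$, these bounds have a finite sum over $n$.

By the Borel--Cantelli lemma, there is a choice of $\chi$ such that, for all large $n$, every system of at most $s$ gates has a solution of size less than $n/2$. Proposition~\ref{prop reduction} gives $L_{\mathcal B_\chi}(\mathrm{maj}_n)>s$, and \eqref{eq upper} gives the matching upper bound.
\end{proof}

\section{Concluding remarks}\label{sect concluding}

Let us combine the two constructions. A function is \emph{logarithmico-exponential} if it is built from the variable and real constants by arithmetic operations, exponentials and logarithms, and is defined for all large arguments. By Hardy's theorem \cite{Har}, every such function is eventually monotone.

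\begin{theorem}
Let $\lambda$ be a positive logarithmico-exponential function with $\lambda(n)=\Omega(\log n)$ and $\lambda(n)=O(n^{1-\delta})$ for some $\delta>0$. Then there is a complete basis $\mathcal B$ such that both $L_{\mathcal B}(n)$ and $L_{\mathcal B}(\mathrm{maj}_n)$ are $\Theta(\lambda(n))$.
\end{theorem}

\begin{proof}
The ratio $\log\lambda(n)/\log n$ has a limit $\alpha\in[0,1)$.

Let $\alpha=0$. If $\lambda(n)/\log n$ is bounded, then we apply Theorem~\ref{thm slow} with $\mu=1$. Otherwise $\mu(n)=\lambda(n)/\log n$ and $n/\mu(n)$ tend to infinity, so both are nondecreasing and at least $1$ from some $n_0$ on. Redefining $\mu(n)$ as $\mu(n_0)$ for $n<n_0$, we can again apply Theorem~\ref{thm slow}.

If $\alpha>0$, then choose $0<\varepsilon<\min(\alpha,1-\alpha)$. The functions $\lambda(n)/n^\varepsilon$ and $n^{1-\varepsilon}/\lambda(n)$ tend to infinity, so they are nondecreasing from some $n_0$ on. We redefine $\lambda(n)$ as $\lambda(n_0)\sqrt{n/n_0}$ for $n<n_0$, rescale so that $\lambda(1)=1$, and apply Theorem~\ref{thm poly}.
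\end{proof}

Together with \cite{KZ13}, this shows that $n^\alpha$ is the order of a Shannon function for every real $\alpha\ge0$.

We close with two questions. The first is whether the remaining orders below $n$, such as $n/\log n$ or $n/\log\log n$, also occur. Our argument uses $h(n)\ge n^\varepsilon$ in an essential way: in Lemma~\ref{lemma avoid}, a bounded number of variables must carry enough randomness to pay for an entry of the record. The second question is whether the random bases of Section~\ref{sect poly} can be replaced by explicit ones. The congruence bases of Theorem~\ref{thm slow} are natural candidates, but their analysis would require a version of Lemma~\ref{lemma congr} for many more congruences.

\end{document}
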